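\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lem}{Lemma}

\begin{document}

\title[]{A Hermite recurrence for derivatives\\ of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be the monic polynomial whose roots are $n$ independent copies of a real random variable with mean zero and unit variance. Hoskins and Steinerberger showed, assuming that all moments are finite, that for fixed $\ell$ the rescaled $(n-\ell)$-th derivative of $p_n$ approaches a randomly shifted Hermite polynomial $He_\ell$. We give a short proof that needs no moment beyond the second. The derivatives satisfy an exact form of the recurrence $He_{k+1} = x He_k - k He_{k-1}$ in which the last term has one root erased, and erasing a root does not affect the hypotheses. There is no series expansion and no remainder to estimate. The same identity yields the semicircle law whenever $\ell \to \infty$ and $\ell/n \to 0$.
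\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.} Let $x_1, x_2, \dots$ be independent copies of a real random variable $X$ with $\mathbb{E} X = 0$ and $\mathbb{E} X^2 = 1$, and let
$$ p_n(x) = (x-x_1) \cdots (x-x_n).$$
After $n-\ell$ differentiations, $\ell$ real roots are left. Hoskins \& Steinerberger \cite{hs} discovered that, for fixed $\ell$ and large $n$, these roots have forgotten the law of $X$: up to a shift and a dilation, they are close to the roots of the $\ell$-th Hermite polynomial. This note is about the following question.
\begin{quote}
\textbf{Question.} How little is needed to see the Hermite polynomials appear?
\end{quote}
We know of three earlier routes to their theorem.
\begin{enumerate}
\item \textbf{Newton's identities.} The original proof \cite{hs} expresses each coefficient of $p_n$ through power sums, bounds the contribution of the higher power sums in expectation, and reassembles the main terms with the addition formula for Hermite polynomials.
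\item \textbf{Contour integrals.} Gorin \& Kleptsyn \cite[Theorem 2.9]{gk} prove a deterministic version under a third moment condition. They write the derivative as a Cauchy integral, expand the logarithm of the integrand with a cubic remainder, and recognize the limit as an integral representation of $He_\ell$. This is the shortest earlier proof known to us.
\item \textbf{Finite free probability.} Campbell, O'Rourke \& Renfrew \cite{cor} obtain the result as a finite free central limit theorem and weaken the moment assumption. Arizmendi, Campbell \& Fujie \cite{acf} use finite free cumulants to describe the fluctuations and to treat roots of infinite variance.
\end{enumerate}
Each route passes to power sums, a logarithm or cumulants, shows that the terms of order three and higher are negligible, and converts back. In our proof these terms never arise. It uses the product rule and an induction on the three-term recurrence of the Hermite polynomials.

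\subsection{Related results.} That elementary symmetric polynomials of independent variables have Hermite limits is classical, see Rubin \& Vitale \cite{rv} and M\'ori \& Sz\'ekely \cite{ms}. The Lemma below is a deterministic form of this fact, and we do not claim its statement as new. The identity \eqref{eq:rec} is classical too. It is the first step in a standard derivation of Newton's identities and a discrete analogue of It\^o's recursion for multiple Wiener integrals \cite{ito}. The induction in \cite{hs} also ends in a three-term relation, once the other terms have been estimated. What we add is an induction hypothesis that survives the removal of a root, which makes those estimates unnecessary.

For $o(n)$ derivatives we refer to Kabluchko \cite{kab} and Zhu \cite{zhu}. For $t \cdot n$ derivatives with $0<t<1$, the roots are described by free convolution powers \cite{agp, hk, st}. Campbell \& Jalowy \cite{cj} use the saddle point method to find the limiting root distributions, among them the semicircle, of a closely related class of Appell polynomials of growing degree.

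\section{Main Result}
The probabilists' Hermite polynomials are determined by $He_0(x) = 1$, $He_1(x) = x$ and
\begin{equation}\label{eq:hermite}
He_{k+1}(x) = x \, He_k(x) - k \, He_{k-1}(x).
\end{equation}
We write $\overline{x} = (x_1 + \dots + x_n)/n$ and $\gamma_n = - \sqrt{n} \cdot \overline{x}$. By the central limit theorem, $\gamma_n$ converges in distribution to $\mathcal{N}(0,1)$. Our only assumptions are $\mathbb{E}X = 0$ and $\mathbb{E}X^2 = 1$.

\begin{thm}
Fix $\ell \in \mathbb{N}$. There are random variables $\varepsilon_n$, tending to $0$ almost surely, such that for all $n \geq \ell$ and all $x \in \mathbb{R}$
\begin{equation}\label{eq:main}
\left| n^{\ell/2} \frac{\ell!}{n!} \cdot p_n^{(n-\ell)}\left( \frac{x}{\sqrt{n}}\right) - He_{\ell}(x + \gamma_n) \right| \leq \varepsilon_n \left(1 + |x + \gamma_n|\right)^{\ell}.
\end{equation}
In particular, the supremum of the left-hand side over any compact interval tends to $0$ in probability, and
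\begin{equation}\label{eq:ratio}
n^{\ell/2} \frac{\ell!}{n!} \cdot p_n^{(n-\ell)}\left( \frac{x}{\sqrt{n}}\right) = (1+o(1)) \cdot He_{\ell}(x + \gamma_n)
\end{equation}
holds in probability for every $x$. For each $\delta > 0$, \eqref{eq:ratio} also holds almost surely, uniformly over all $x$ for which $x + \gamma_n$ has distance at least $\delta$ from the roots of $He_\ell$.
\end{thm}

Relation \eqref{eq:ratio} is the theorem of \cite{hs}, with the meaning of $o(1)$ made explicit. A relative error cannot be uniform across the roots: for $\ell = 2$ the left-hand side of \eqref{eq:ratio} equals $(x+\gamma_n)^2 - \frac{1}{n-1}\sum_i (x_i - \overline{x})^2$, whose roots are close to those of $He_2(x+\gamma_n)$ but in general different from them. The sufficiency of two moments has been noted before, see \cite[\S 1]{acf}.

It is asked in \cite{hs} how fast $\ell$ may grow with $n$. As far as the distribution of the roots is concerned, the identity behind our proof covers every sublinear rate. This is a by-product and plays no role in the proof of the Theorem.

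\begin{proposition}
Let $\ell = \ell_n \to \infty$ with $\ell/n \to 0$, and let $r_1, \dots, r_\ell$ be the roots of $p_n^{(n-\ell)}$. Almost surely, the empirical distribution of the numbers $\sqrt{n/\ell} \cdot (r_j - \overline{x})$ converges weakly to the semicircle law $\frac{1}{2\pi} \sqrt{4-t^2}\, dt$ on $[-2,2]$.
\end{proposition}

\section{Proofs}
\subsection{Preliminaries} For a vector $u = (u_1, \dots, u_n)$, put $S_0(u) = 1$ and
$$ S_k(u) = \sum_{i_1, \dots, i_k \text{ distinct}} u_{i_1} \cdots u_{i_k},$$
where the sum is over ordered tuples. Let $u^{[i]}$ be the vector $u$ with its $i$-th entry erased, that is, replaced by $0$. We need two identities.

By the product rule, $p_n^{(n-\ell)}(t)$ is $(n-\ell)!$ times the sum of all products of $\ell$ of the $n$ factors $t - x_i$. Each of these products occurs $\ell!$ times in $S_\ell$, so
\begin{equation}\label{eq:product}
\frac{\ell!}{n!} \cdot p_n^{(n-\ell)}(t) = \frac{S_\ell(t - x_1, \dots, t - x_n)}{n(n-1) \cdots (n-\ell+1)}.
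\end{equation}
Next, multiply $S_k(u)$ by $\sum_i u_i$. The new index $i$ either differs from all of $i_1, \dots, i_k$ or equals exactly one of these $k$ indices. Hence, for $k \geq 1$,
\begin{equation}\label{eq:rec}
S_{k+1}(u) = \Big( \sum_{i} u_i \Big) S_k(u) - k \sum_{i} u_i^2 \, S_{k-1}(u^{[i]}).
\end{equation}

\subsection{The Deterministic Lemma.} The resemblance between \eqref{eq:rec} and \eqref{eq:hermite} is the whole argument.

\begin{lem}
Let $y \in \mathbb{R}$ and let $u = u(n) \in \mathbb{R}^n$ be a sequence of vectors with
\begin{equation}\label{eq:hyp}
\sum_i u_i \to y, \qquad \sum_i u_i^2 \to 1, \qquad \max_i |u_i| \to 0
\end{equation}
as $n \to \infty$. Then $S_k(u) \to He_k(y)$ for every $k \geq 0$.
\end{lem}

\begin{proof}[Proof of the Lemma]
We use induction on $k$, for all sequences satisfying \eqref{eq:hyp} at once. The cases $k=0$ and $k=1$ are immediate. Assume the claim for $k-1$ and $k$. For each $n$, choose the index $i = i(n)$ that maximizes $|S_{k-1}(u^{[i]}) - He_{k-1}(y)|$. Since the erased entry tends to $0$, the sequence $u^{[i(n)]}$ again satisfies \eqref{eq:hyp}, and so this maximum tends to $0$. Thus $S_{k-1}(u^{[i]}) \to He_{k-1}(y)$ uniformly in $i$. The weights $u_i^2$ are nonnegative and their sum tends to $1$, so \eqref{eq:rec} gives
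\[ S_{k+1}(u) \to y \, He_k(y) - k \, He_{k-1}(y) = He_{k+1}(y). \qedhere \]
\end{proof}

\subsection{Proof of the Theorem}
\begin{proof}
By the strong law of large numbers, almost surely $\overline{x} \to 0$ and $\frac{1}{n}\sum_{i \leq n} x_i^2 \to 1$. Fix such an outcome. Subtracting consecutive averages gives $x_n^2/n \to 0$, and hence $\max_{i \leq n} |x_i| = o(\sqrt{n})$. For any $y \in \mathbb{R}$, the numbers
$$ u_i = \frac{y}{n} + \frac{\overline{x} - x_i}{\sqrt{n}} \qquad \mbox{satisfy} \qquad \sum_i u_i = y, \qquad \sum_i u_i^2 = \frac{y^2}{n} + \frac{1}{n}\sum_i x_i^2 - \overline{x}^2,$$
so \eqref{eq:hyp} holds. By \eqref{eq:product} and the Lemma,
$$ Q_n(y) := n^{\ell/2} \frac{\ell!}{n!} \cdot p_n^{(n-\ell)}\left( \overline{x} + \frac{y}{\sqrt{n}} \right) = \frac{n^\ell \, S_\ell(u)}{n(n-1)\cdots(n-\ell+1)} \to He_\ell(y).$$
For polynomials of degree at most $\ell$, pointwise convergence implies convergence of the coefficients (interpolate at $\ell+1$ points). Let $\varepsilon_n \to 0$ be the largest absolute value of a coefficient of $Q_n - He_\ell$. Then $|Q_n(y) - He_\ell(y)| \leq \varepsilon_n (1+|y|)^\ell$ for all $y$, and setting $y = x + \gamma_n$ gives \eqref{eq:main}.

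The other statements are read off from \eqref{eq:main}. The one about compact intervals holds because $\gamma_n$ is bounded in probability. At distance at least $\delta$ from the roots of $He_\ell$, the quotient $(1+|y|)^\ell/|He_\ell(y)|$ is bounded, which gives the almost sure form of \eqref{eq:ratio}. For fixed $x$, the probability that $x + \gamma_n$ is within $\delta$ of one of the $\ell$ roots has limit at most $2\ell\delta/\sqrt{2\pi}$. Letting $\delta \to 0$ gives \eqref{eq:ratio} in probability.
\end{proof}

\subsection{Proof of the Proposition} We use \eqref{eq:rec} in the way the Schur complement formula is used in the Stieltjes transform proof of Wigner's law \cite[Chapter 2]{bs}. Fix $z$ with $\eta = \operatorname{Im} z > 0$. For a real-rooted polynomial $q$ of degree $d \geq 1$, let
$$ G[q] = \frac{q'(z)}{d \cdot q(z)} = \frac{1}{d} \sum_{q(r) = 0} \frac{1}{z-r}$$
be the Stieltjes transform of its root distribution. We use three standard facts.
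\begin{enumerate}
\item[(a)] $|G[q]| \leq 1/\eta$ and, by Cauchy--Schwarz, $\operatorname{Im} (1/G[q]) \geq \eta$.
\item[(b)] If the roots of two real-rooted polynomials interlace (ties allowed), then so do the roots of their derivatives. This is V.~A.~Markov's theorem, see \cite[Chapter 6]{rs}.
\item[(c)] If $q$ and $\tilde q$ have degrees $d$ and $d+1$ and interlacing roots, then the distribution functions of their roots differ by at most $1/d$. Integration by parts gives $|G[q] - G[\tilde q]| \leq \pi/(d \eta)$.
\end{enumerate}

\begin{proof}
Fix an outcome for which the strong law holds for $X$, for $X^2$ and for $X^2 1_{|X| > M}$ with every $M \in \mathbb{N}$. Put $h = \sqrt{\ell/n}$. Let $P$ be the monic polynomial with roots $(x_i - \overline{x})/h$, let $P_i$ be $P$ with its $i$-th linear factor removed, and set
$$ G = G[P^{(n-\ell-1)}], \qquad G_i = G[P_i^{(n-\ell-1)}].$$
We are interested in $G[P^{(n-\ell)}]$. By Rolle's theorem, (b) and (c), this number and all the $G_i$ lie within $\pi/(\ell \eta)$ of $G$.

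Let $w_i = hz + \overline{x} - x_i$ and $v_i = w_i/h$, so that $P(z) = \prod_i v_i$ and $\sum_i v_i = nz$. Applying \eqref{eq:product} to $P$ and to $P_i$, we get
$$ \frac{S_{\ell+1}(v)}{S_\ell(v)} = \frac{n-\ell}{G}, \qquad \frac{S_\ell(v^{[i]})}{S_{\ell-1}(v^{[i]})} = \frac{n-\ell}{G_i}.$$
None of these quantities vanishes, because $z$ is not real. Take $k = \ell$ in \eqref{eq:rec}, divide by $n S_\ell(v)$, and use $S_\ell(v) = S_\ell(v^{[i]}) + \ell v_i S_{\ell-1}(v^{[i]})$ in the $i$-th summand. The result is
\begin{equation}\label{eq:self}
\frac{1-h^2}{G} = z - \frac{1}{n} \sum_i \frac{w_i^2}{D_i}, \qquad \mbox{where} \quad D_i = \frac{1-h^2}{G_i} + h w_i.
\end{equation}
By (a), $\operatorname{Im} D_i \geq (1-h^2)\eta + h^2 \eta = \eta$. Since $h \to 0$, both $\frac1n \sum_i w_i^2$ and $\frac1n \sum_i |w_i|^2$ tend to $1$. In particular, \eqref{eq:self} shows that $1/G$ stays bounded.

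Pass to any subsequence along which $G$ converges. Its limit $g$ satisfies $0 < |g| \leq 1/\eta$. We have $1/D_i \to g$ uniformly over the indices with $|x_i| \leq M$, and $|1/D_i - g| \leq 2/\eta$ for all indices. Therefore
$$ \limsup \frac{1}{n} \sum_i |w_i|^2 \left| \frac{1}{D_i} - g \right| \leq \frac{2}{\eta} \, \mathbb{E}\left[ X^2 1_{|X| > M} \right].$$
Letting $M \to \infty$, we see that \eqref{eq:self} becomes $1/g = z - g$. This equation has exactly one solution with $\operatorname{Im} g \leq 0$, namely the Stieltjes transform of the semicircle law at $z$. Hence $G$ and $G[P^{(n-\ell)}]$ converge to this value for every $z$ in the upper half-plane, which implies weak convergence \cite[Appendix B]{bs}.
\end{proof}

\section{Comments and Remarks}

\subsection{Where the power sums went} Suppose one insists on expressing \eqref{eq:rec} through the original vector $u$. One then substitutes
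$$S_{j}(u^{[i]}) = S_{j}(u) - j \, u_i \, S_{j-1}(u^{[i]})$$
repeatedly and arrives at Newton's identity, in which $\sum_i u_i^3, \sum_i u_i^4, \dots$ appear and have to be controlled. The Lemma avoids this by applying the induction hypothesis to $u^{[i]}$ itself.

\subsection{A rate of convergence} If the three limits in \eqref{eq:hyp} hold with error $O(\delta_n)$ for some $\delta_n \to 0$, this remains true after an entry is erased. The same induction then gives $S_k(u) = He_k(y) + O(\delta_n)$.

Suppose, as in \cite{hs}, that all moments of $X$ are finite, and let $0 < \beta < 1/2$. The strong law for $|X|^m$ gives $\max_{i \leq n} |x_i| = o(n^{1/m})$ for every $m$. Together with the law of the iterated logarithm for $X$ and $X^2$, this allows $\delta_n = n^{-\beta}$ in the proof of the Theorem. Thus, almost surely, $\varepsilon_n = O(n^{-\beta})$ and $\gamma_n = O(\sqrt{\log \log n})$. Under the original hypotheses, the left-hand side of \eqref{eq:main} therefore also tends to $0$ almost surely, uniformly on compact intervals.

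\end{document}
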